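\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\var}{\varphi}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem*}{Problem}

\begin{document}

\title[$L^p$ regularity without gauges]{A gauge-free proof of $L^p$ regularity for even order elliptic systems with antisymmetric potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
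Guo, Xiang and Zheng obtained the optimal H\"older and $W^{m+1,q}$ regularity of weak solutions to the system of de Longueville and Gastel
\[
\De^{m}u=\sum_{l=0}^{m-1}\De^{l}\langle V_{l},du\rangle+\sum_{l=0}^{m-2}\De^{l}\delta(w_{l}du)+f\qquad\text{in }B_1\subset\R^{2m},
\]
where $f\in L^p$ and the principal part of $V_0$ is antisymmetric. Their argument starts from a conservation law, which in turn rests on Uhlenbeck's gauge theorem.

We give a short, self-contained proof of their theorems for all $m$. It uses no gauge, no conservation law and no decay iteration. The main point is that solutions of the adjoint system are bounded: their averages over shrinking annuli solve an ordinary differential equation with an antisymmetric matrix, up to an integrable error. The sharp estimate then follows from a Neumann series and duality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

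\subsection{Motivation}
Rivi\`ere \cite{Riviere} discovered that the Euler--Lagrange equations of conformally invariant variational problems in the plane can be written as
\begin{equation}\label{eq:Riviere}
-\De u=\Om\cdot\na u,\qquad \Om\in L^2(B_1,so(n)\otimes\wedge^1\R^2),
\end{equation}
and that the antisymmetry of $\Om$ forces every $W^{1,2}$ solution to be continuous. He used Uhlenbeck's gauge construction \cite{Uhlenbeck} to turn \eqref{eq:Riviere} into a conservation law. Lamm and Rivi\`ere \cite{LR} carried this out for fourth order systems. De Longueville and Gastel \cite{dLG} treated every even order, with a class of systems that contains the equations of polyharmonic maps; see also \cite{HL}. With a source term, their system reads
\begin{equation}\label{eq:system}
\De^{m}u=\sum_{l=0}^{m-1}\De^{l}\langle V_{l},du\rangle+\sum_{l=0}^{m-2}\De^{l}\delta(w_{l}du)+f\qquad\text{in }B_1\subset\R^{2m}.
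\end{equation}
Here $u\in W^{m,2}(B_1,\R^n)$ and $\delta$ is the divergence. For $m\ge2$ the coefficients are $n\times n$ matrices, or matrix-valued $1$-forms, such that
\begin{equation}\label{eq:coefficients}
\begin{gathered}
w_l\in W^{2l+2-m,2}\quad(0\le l\le m-2),\qquad V_l\in W^{2l+1-m,2}\quad(1\le l\le m-1),\\
V_0=d\eta+F,\qquad \eta\in W^{2-m,2}(B_1,so(n)),\qquad F\in W^{2-m,\frac{2m}{m+1},1}.
\end{gathered}
\end{equation}
We write $\theta$ for the sum of the norms over $B_1$ of $w_0,\dots,w_{m-2}$, $V_1,\dots,V_{m-1}$, $\eta$ and $F$ in these spaces. For $m=1$ we allow any $V_0=\Om+F$ with $\Om$ as in \eqref{eq:Riviere} and $F\in L^{2,1}$, and we put $\theta=\|\Om\|_{L^2}+\|F\|_{L^{2,1}}$.

The sharp regularity for $f\in L^p$ is due to Sharp and Topping \cite{ST} when $m=1$, and to Guo, Xiang and Zheng when $m=2$ \cite{GXZ1} and in general \cite{GXZ}. The proof in \cite{GXZ} takes the conservation law of \cite{dLG} as its input and has three stages: a decay estimate, a bootstrap with Riesz potentials on Morrey spaces, and a uniform estimate that reaches the endpoint exponent. The later extension to Morrey data by Guo and Qi \cite{GQ} follows the same scheme and uses the theorem of \cite{GXZ}.

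Parts of this machinery are known to be dispensable. In the spirit of Rivi\`ere and Struwe \cite{RS}, Guo and Xiang \cite{GX} proved H\"older continuity with some exponent for $f=0$, using a gauge but no conservation law. For $m=1$, Schikorra \cite{Schikorra} obtained the gauge by minimization, and Di Fratta \cite{DF} avoided it for bounded solutions under the hypothesis that $\operatorname{div}\Om\in L^r$ for some $r>1$. All the proofs known to us that cover general antisymmetric potentials construct a gauge. This suggests the following question.

\begin{problem*}
Can the optimal regularity for \eqref{eq:system} be derived directly from the equation, by linear estimates alone?
\end{problem*}

We show that it can, with one argument for all $m\ge1$.

\subsection{Main results}
Throughout the paper,
\[
1<p<\frac{2m}{2m-1},\qquad \al=2m\Big(1-\frac1p\Big),\qquad q=\frac{2mp}{2m-(m-1)p}.
\]

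\begin{theorem}[H\"older continuity]\label{thm:Holder}
Let $u\in W^{m,2}(B_1,\R^n)$ be a weak solution of \eqref{eq:system} with $f\in L^p(B_1)$. Then $u\in C^{0,\al}_{\loc}(B_1)$. For all $x\in B_{1/2}$ and $0<r<1/4$,
\begin{equation}\label{eq:decay}
\sum_{j=1}^m\|\na^ju\|_{L^{2m/j,2}(B_r(x))}\le Cr^{\al}\big(\|\na u\|_{L^1(B_1)}+\|f\|_{L^p(B_1)}\big),
\end{equation}
where $C$ depends only on $m,n,p$ and the coefficients.
\end{theorem}

\begin{theorem}[Local $L^p$ estimates]\label{thm:Lp}
Under the same hypotheses, $u\in W^{m+1,q}_{\loc}(B_1)$. There are $\ep,C>0$, depending only on $m,n,p$, such that $\theta<\ep$ implies
\begin{equation}\label{eq:main}
\|u\|_{W^{m+1,q}(B_{1/2})}\le C\big(\|f\|_{L^p(B_1)}+\|u\|_{L^1(B_1)}\big).
\end{equation}
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{GXZ}, and our contribution is the proof. The statements differ in two minor ways. In \eqref{eq:decay}, $\|\na u\|_{L^1}$ replaces a larger sum of Lorentz norms, and the constants in Theorem \ref{thm:Lp} do not depend on the coefficients.

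We use no result from the papers cited above. The only tools we quote are the H\"older and Sobolev inequalities in Lorentz spaces, the Poincar\'e and Gagliardo--Nirenberg inequalities, and the $L^p$ theory of the operator $I+(-\De)^m$ on $\R^{2m}$.

\subsection{Strategy of the proof}
We prove Theorem \ref{thm:Lp} first and deduce Theorem \ref{thm:Holder} by Sobolev embedding. There are three steps.
\begin{enumerate}
\item Integration by parts turns the lower order terms of \eqref{eq:system} into a bilinear form whose coefficients are functions. If they are small, H\"older's inequality shows that this form is a small perturbation of $(-\De)^m$ on $W^{m+1,q}$. Antisymmetry plays no role here.
\item A weak solution lies only in $W^{m,2}$, where the admissible test functions must be bounded. We prove an a priori $L^\infty$ bound for solutions of the adjoint system.
\item We solve the adjoint system by a Neumann series and test \eqref{eq:system} with the solution. This gives the $W^{m+1,q}$ estimate at the endpoint exponent, without a bootstrap.
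\end{enumerate}

The second step is easiest to see for \eqref{eq:Riviere}, whose adjoint is $\operatorname{div}(\na\var+\Om\var)=0$. Suppose that everything is smooth. Let a bar denote the mean over $\pa B_t$, let $\nu$ be the outer normal, and put $y(t)=\overline{\var}$. The divergence theorem gives
\[
y'=-\overline{\Om_\nu}\,y-\overline{\Om_\nu(\var-y)}.
\]
The first term on the right is orthogonal to $y$, so it does not change $|y|$. By Poincar\'e's inequality on circles, the second has $L^1(dt)$ norm at most $C\|\Om\|_{L^2}\|\na\var\|_{L^2}$. This bounds $|\var(0)|$. With a suitable smooth average, the same computation works for every $m$.

Several ingredients have precedents. The closest to our overall scheme is Filonov's treatment \cite{Filonov} of the scalar equation $-\De u+b\cdot\na u=0$, which obtains regularity from a cut-off, solvability in a better space, and uniqueness in the energy space. Duality arguments for critical drifts also appear in \cite{KT}. The rows of Rivi\`ere's matrix $A$ in \cite{Riviere} are bounded solutions of the adjoint system above, constructed there through the gauge. Subtracting circular means is the device in the proof of Wente's inequality by Brezis and Coron \cite{BC}, and differential equations for spherical means are used by Maz'ya and McOwen \cite{MM}. The idea that an antisymmetric potential acts by a rotation at each scale underlies Tao's renormalization of wave maps \cite{Tao}. We have not found the direct bound of Proposition \ref{prop:bounded} in the literature.

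Section \ref{sec:prelim} contains the first step, Section \ref{sec:adjoint} the second and Section \ref{sec:higher} the third. In Section \ref{sec:local} we localize and prove both theorems. We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $m,n,p$. In Section \ref{sec:adjoint} the constants do not depend on $p$.

\section{Preliminaries and auxiliary results}\label{sec:prelim}

\subsection{Function spaces}
Put $N=2m$ and let a prime denote the conjugate exponent. Then
\[
0<\al<1,\qquad \frac Nq=m+1-\al,\qquad \frac N{q'}=m-1+\al,\qquad \frac N{p'}=\al.
\]
In particular $1<q<2<q'$. It is convenient to index the Lorentz norms by their scaling:
\[
[h]_{s,\tau}=\|h\|_{L^{N/s,\tau}},\qquad 0<s<N,\quad 1\le\tau\le\infty .
\]
We have $[\,|x|^{-s}]_{s,\infty}<\infty$. If $[h]_{s,\tau}<\infty$ and $\tau<\infty$, then $[h\mathbf 1_E]_{s,\tau}\to0$ as $|E|\to0$. We recall the following classical facts.

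\begin{proposition}[\cite{ONeil,Tartar}]\label{prop:Lorentz}
The following hold, with constants depending only on $N$ and the exponents.
\begin{enumerate}
\item If $\sum s_i=N$ and $\sum1/\tau_i\ge1$, then $\int|h_1\cdots h_k|\le C\prod[h_i]_{s_i,\tau_i}$.
\item $[h]_{s,\tau_2}\le C[h]_{s,\tau_1}$ if $\tau_1\le\tau_2$. On a ball of radius $r$, $[h]_{s,1}\le Cr^{s-\sigma}[h]_{\sigma,\infty}$ if $\sigma<s$.
\item If $1<\tau<\infty$, $k\ge0$ is an integer and $s=N/\tau-k>0$, then $[h]_{s,\tau}\le C\|h\|_{W^{k,\tau}}$. This holds on $\R^N$ and on $B_R$ for $1/2\le R\le1$.
\end{enumerate}
\end{proposition}

By (3), for $1\le i\le m$ and $0\le j\le m-1$,
\begin{equation}\label{eq:Sobolev}
\begin{gathered}
{}[\na^iv]_{i,2}\lesssim\|v\|_{W^{m,2}},\qquad [\na^iv]_{i-\al,q}\lesssim\|v\|_{W^{m+1,q}},\\
[\na^j\var]_{j+\al,q'}\lesssim\|\var\|_{W^{m-1,q'}} .
\end{gathered}
\end{equation}
On $B_R$ with $1/2\le R\le1$, the space $W^{m,2}$ also embeds into every $L^\tau$ with $\tau<\infty$. Together with (2), this gives on $B_R$
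\begin{equation}\label{eq:Sobolev-local}
[\na^iu]_{s,1}\le C(m,n,s)\|u\|_{W^{m,2}(B_R)}\qquad(0\le i\le m,\ \ i<s<N).
\end{equation}
On the same balls, the Gagliardo--Nirenberg inequality \cite{Nirenberg} states that
\begin{equation}\label{eq:GN}
\|u\|_{W^{m,2}(B_R)}\lesssim\|u\|_{W^{m+1,q}(B_R)}^{\lambda}\|u\|_{L^1(B_R)}^{1-\lambda},\qquad \lambda=\frac N{N+\al}\in\Big(\frac m{m+1},1\Big).
\end{equation}

For an integer $k\ge0$, the space $W^{-k,a,b}$ consists of the distributions $c=\sum_{|\ga|\le k}\pa^\ga c_\ga$ with $c_\ga\in L^{a,b}$. Its norm is the infimum of $\sum\|c_\ga\|_{L^{a,b}}$, and $W^{-k,a}=W^{-k,a,a}$. Products of such $c$ with $\pa u$ in \eqref{eq:system} have the usual meaning,
\begin{equation}\label{eq:product}
\langle c\,\pa u,\phi\rangle=\sum_\ga(-1)^{|\ga|}\int c_\ga\,\pa^\ga(\phi\,\pa u),\qquad\phi\in C_c^\infty(B_1).
\end{equation}
On $\R^N$, for $1<\tau<\infty$, the spaces $W^{k,\tau}$ and $W^{-k,\tau'}$ are dual to each other, and $C_c^\infty$ is dense in both. Mikhlin's multiplier theorem gives the next statement; see \cite[Chapters IV and V]{Stein}.

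\begin{proposition}\label{prop:Mikhlin}
The operator $\Lambda=I+(-\De)^m$ is a bijection on tempered distributions. It is an isomorphism from $W^{k+2m,\tau}(\R^N)$ onto $W^{k,\tau}(\R^N)$ for all $k\in\mathbb Z$ and $1<\tau<\infty$.
\end{proposition}

\subsection{The system as a bilinear form}
We consider forms on $\R^n$-valued maps of the type
\begin{equation}\label{eq:form}
\cB(v,\var)=\sum_{|\ga|=m}\int_{\R^N}\var\cdot\Om_\ga\pa^\ga v+\sum_{i=1}^m\sum_{j=0}^{m-1}\int_{\R^N}a_{ij}(\na^iv,\na^j\var).
\end{equation}
Here each $a_{ij}(x)$ is a bilinear form and each $\Om_\ga(x)$ is an \emph{antisymmetric} matrix. We call $\cB$ \emph{admissible} if
\[
\Theta=\Theta(\cB):=\sum_\ga\|\Om_\ga\|_{L^2}+\sum_{i=1}^m[a_{i0}]_{N-i,1}+\sum_{i=1}^m\sum_{j=1}^{m-1}[a_{ij}]_{N-i-j,2}<\infty .
\]
We say that $\cB$ is \emph{supported in $B_1$} if its coefficients vanish outside $B_1$.

\begin{lemma}\label{lem:form}
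There is an admissible form $\cB$, supported in $B_1$ and with $\Theta\lesssim\theta$, such that \eqref{eq:system} is equivalent to
\begin{equation}\label{eq:weak}
\int\na^mu\cdot\na^m\var=\cB(u,\var)+(-1)^m\int f\cdot\var\qquad\text{for all }\var\in C_c^\infty(B_1,\R^n).
\end{equation}
\end{lemma}

\begin{proof}
For $m=1$, take $-\Om$ in the first sum of \eqref{eq:form} and $a_{10}=-F$. Let $m\ge2$ and test \eqref{eq:system} with $\var$. Each coefficient $c$ contributes terms $\pm\langle c\,\pa u,\pa^k\var\rangle$, where $k=2l$ for $V_l$ and $k=2l+1$ for $w_l$. Thus $0\le k\le 2m-2$, and \eqref{eq:coefficients} says that $c\in W^{k+1-m,2}$ when $k\ge1$.

\textbf{Case 1: $k\ge m-1$.} Move $k+1-m$ derivatives off $\var$. By the Leibniz rule we obtain integrals of
\[
\na^{k+2-m-i}c\ \,\na^iu\ \na^{m-1}\var,\qquad 1\le i\le k+2-m\le m .
\]
The first factor lies in $W^{i-1,2}\subset L^{N/(m+1-i),2}$, as required of $a_{i,m-1}$.

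\textbf{Case 2: $1\le k<m-1$.} Write $c=\sum_{|\ga|\le m-1-k}\pa^\ga c_\ga$ with $c_\ga\in L^2$. By \eqref{eq:product} we obtain integrals of $c_\ga\na^iu\na^j\var$ with $i,j\ge1$ and $i+j\le m$. Since $N-i-j\ge m$, we have $L^2(B_1)\subset L^{N/(N-i-j),2}(B_1)$, as required of $a_{ij}$.

\textbf{Case 3: $k=0$.} Write $F=\sum\pa^\ga F_\ga$ and $\eta=\sum\pa^\ga\eta_\ga$ with $|\ga|\le m-2$. Passing to antisymmetric parts, we may assume that each $\eta_\ga$ is antisymmetric.

The term $F$ gives integrals of $F_\ga\na^iu\na^j\var$ with $i\ge1$ and $i+j\le m-1$, and $F_\ga\in L^{N/(m+1),1}\subset L^{N/(N-i-j),1}$ on $B_1$. The term $d\eta$ gives integrals of $\eta_\ga\na^iu\na^j\var$ with $i\ge1$ and $i+j\le m$. Those with $j\ge1$ are as in Case 2. Those with $j=0$ and $i<m$ are allowed because $L^2\subset L^{N/(N-i),1}$ on $B_1$. What remains is $\pm\int\var\cdot\eta_\ga\pa^\ga\De u$ with $|\ga|=m-2$, and this forms the first sum in \eqref{eq:form}.

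Choose all the representations to be optimal up to a factor $2$, and extend the coefficients by zero. Then $\Theta\lesssim\theta$.
\end{proof}

\begin{lemma}\label{lem:bounds}
Every admissible form satisfies, with norms taken over $\R^N$,
\begin{align}
|\cB(v,\var)|&\lesssim\Theta\,\|v\|_{W^{m+1,q}}\|\var\|_{W^{m-1,q'}},\label{eq:subcritical}\\
|\cB(v,\var)|&\le C(m,n)\,\Theta\,\|v\|_{W^{m,2}}\big(\|\var\|_{W^{m,2}}+\|\var\|_{L^\infty}\big).\label{eq:critical}
\end{align}
\end{lemma}

\begin{proof}
Each term of $\cB$ is bounded by $\int|a||\na^iv||\na^j\var|$ with $[a]_{N-i-j,2}\le C\Theta$. This includes $a=\Om_\ga$, for which $(i,j)=(m,0)$. Apply Proposition \ref{prop:Lorentz}(1) and \eqref{eq:Sobolev}. For \eqref{eq:subcritical}, use the indices $N-i-j$, $i-\al$ and $j+\al$. For \eqref{eq:critical}, use $N-i-j$, $i$ and $j$ if $j\ge1$, and take out $\|\var\|_{L^\infty}$ if $j=0$.
\end{proof}

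\subsection{Scaling}\label{sec:scaling}
Let $u$ satisfy \eqref{eq:weak} and let $B_r(x_0)\subset B_1$. Then $u(x_0+rx)$ satisfies \eqref{eq:weak} with the data
\[
r^m\Om_\ga(x_0+rx),\qquad r^{N-i-j}a_{ij}(x_0+rx),\qquad r^Nf(x_0+rx),
\]
restricted to $B_1$. For the new form, $\Theta$ is the sum of the norms of the old coefficients over $B_r(x_0)$. It therefore tends to $0$ as $r\to0$, uniformly in $x_0$.

\section{Boundedness of adjoint solutions via averages}\label{sec:adjoint}

For an admissible form $\cB$, set
\[
\cL(v,\var)=\int_{\R^N}\big(v\cdot\var+\na^mv\cdot\na^m\var\big)-\cB(v,\var).
\]
The following a priori estimate is the only place where antisymmetry is used.

\begin{proposition}\label{prop:bounded}
There is $\ep_0=\ep_0(m,n)\in(0,1)$ with the following property. Let $\Theta\le\ep_0$ and $g\in L^2(\R^N,\R^n)$. If $\var\in W^{m,2}(\R^N,\R^n)$ is bounded and continuous and
\begin{equation}\label{eq:adjoint}
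\cL(v,\var)=\int g\cdot v\qquad\text{for all }v\in C_c^\infty(\R^N,\R^n),
\end{equation}
then $\|\var\|_{W^{m,2}}+\|\var\|_{L^\infty}\lesssim\|g\|_{L^2}$.
\end{proposition}

\begin{proof}
Write $E=\|\var\|_{W^{m,2}}$ and $M=\|\var\|_{L^\infty}$. By \eqref{eq:critical} and density, \eqref{eq:adjoint} holds for all $v\in W^{m,2}$. The choice $v=\var$ gives
\begin{equation}\label{eq:energy}
E\lesssim\Theta(E+M)+\|g\|_{L^2}.
\end{equation}
We shall prove that
\begin{equation}\label{eq:pointwise}
|\var(0)|^2\lesssim M\big(\Theta M+E+\|g\|_{L^2}\big).
\end{equation}
The hypotheses are invariant under translations, so the same bound then holds at every point, and $M\lesssim\Theta M+E+\|g\|_{L^2}$. With \eqref{eq:energy} this yields $E+M\lesssim\Theta(E+M)+\|g\|_{L^2}$, which proves the proposition for small $\ep_0$.

\textbf{Step 1. The averages.} Let $A_t=\{t/2<|x|<t\}$, and let $G=c_0\log|x|$ be the fundamental solution of $(-\De)^m$ in $\R^{2m}$. Fix a smooth function $\Gamma$ that vanishes on $B_{1/2}$ and equals $G$ outside $B_1$. Put
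\[
\rho=(-\De)^m\Gamma,\qquad\psi=c_0-x\cdot\na\Gamma .
\]
Then $\rho$ and $\na\psi$ are supported in $\overline{A_1}$, and $\psi$ vanishes outside $B_1$. Also $\int\rho=1$, because $\Gamma-G$ has compact support.

Let $\psi_t(x)=\psi(x/t)$ and $\rho_t(x)=t^{-N}\rho(x/t)$. Since $N=2m$, we have $\rho_t=(-\De)^m[\Gamma(x/t)]$. Since $t\pa_t[\Gamma(x/t)]=\psi_t-c_0$, it follows that
\begin{equation}\label{eq:kernel}
t\,\pa_t\rho_t=(-\De)^m\psi_t .
\end{equation}
Define $y(t)=\int\rho_t\var\in\R^n$ for $0<t\le1$. Then
\[
|y(t)|\lesssim M,\qquad |y(1)|\lesssim E,\qquad \lim_{t\to0}y(t)=\var(0).
\]
As $y(t)$ is a weighted mean of $\var$ over the connected set $A_t$, with weight $|\rho_t|\lesssim t^{-N}$, Poincar\'e's inequality gives
\begin{equation}\label{eq:Poincare}
\|\var-y(t)\|_{L^2(A_t)}\lesssim t\,\|\na\var\|_{L^2(A_t)} .
\end{equation}

\textbf{Step 2. A differential inequality.} Fix $t$ and take $v=\psi_t\,y(t)$ in \eqref{eq:adjoint}. By \eqref{eq:kernel},
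\[
\frac t2\,\frac{d}{dt}|y|^2=\int\var\cdot(-\De)^mv=\cB(v,\var)+\int(g-\var)\cdot v .
\]
We have $|v|\lesssim M\mathbf 1_{B_t}$, and $|\na^iv|\lesssim M|x|^{-i}\mathbf 1_{A_t}$ for $1\le i\le m$. Antisymmetry gives $y\cdot\Om_\ga y=0$. Hence, by \eqref{eq:Poincare},
\[
\Big|\int\var\cdot\Om_\ga\pa^\ga v\Big|=\Big|\int_{A_t}\pa^\ga\psi_t\,(\var-y)\cdot\Om_\ga y\Big|
\lesssim M\|\Om_\ga\|_{L^2(A_t)}\big\||x|^{1-m}\na\var\big\|_{L^2(A_t)} .
\]
Estimating the other terms by their absolute values, we arrive at
\begin{equation}\label{eq:ODE}
\begin{aligned}
t\,\Big|\frac{d}{dt}|y|^2\Big|\lesssim M\Big(&\sum_\ga\|\Om_\ga\|_{L^2(A_t)}\big\||x|^{1-m}\na\var\big\|_{L^2(A_t)}\\
&+\sum_{i,j}\int_{A_t}|x|^{-i}|a_{ij}||\na^j\var|+t^m\|g-\var\|_{L^2}\Big).
\end{aligned}
\end{equation}

\textbf{Step 3. Integration over the scales.} A point $x$ lies in $A_t$ only if $|x|<t<2|x|$. Therefore
\[
\int_0^1\Big(\int_{A_t}h\Big)\frac{dt}t\le\int_{\R^N}h\qquad\text{for every }h\ge0.
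\]
Integrate \eqref{eq:ODE} against $dt/t$, using the Cauchy--Schwarz inequality in the first sum. We get
\[
|\var(0)|^2\lesssim M\Big(E+\Theta\big\||x|^{1-m}\na\var\big\|_{L^2}+\sum_{i,j}\int|x|^{-i}|a_{ij}||\na^j\var|+\|g\|_{L^2}\Big).
\]
By Proposition \ref{prop:Lorentz}(1) and \eqref{eq:Sobolev},
\begin{align*}
\int|x|^{2-2m}|\na\var|^2&\lesssim[\na\var]_{1,2}^2\lesssim E^2,\\
\int|x|^{-i}|a_{ij}||\na^j\var|&\lesssim[a_{ij}]_{N-i-j,2}[\na^j\var]_{j,2}\lesssim\Theta E\qquad(j\ge1),\\
\int|x|^{-i}|a_{i0}||\var|&\lesssim[a_{i0}]_{N-i,1}M\le\Theta M .
\end{align*}
(The first line is trivial when $m=1$.) Since $\Theta\le1$, this proves \eqref{eq:pointwise}.
\end{proof}

\section{Higher order regularity}\label{sec:higher}

In this section all function spaces are over $\R^N$.

\begin{proposition}\label{prop:global}
There is $\ep_1=\ep_1(m,n,p)\in(0,\ep_0]$ with the following property. Let $\cB$ be supported in $B_1$, with $\Theta\le\ep_1$. Suppose that $v\in W^{m,2}$ and
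\begin{equation}\label{eq:K}
|\cL(v,\var)|\le K\|\var\|_{W^{m-1,q'}}\qquad\text{for all }\var\in C_c^\infty .
\end{equation}
Then $v\in W^{m+1,q}$ and $\|v\|_{W^{m+1,q}}\lesssim K$.
\end{proposition}

\begin{proof}
For $k\in\mathbb N$, replace each coefficient $a$ of $\cB$ by $a\mathbf 1_{\{|a|\le k\}}$. This preserves antisymmetry. Call the resulting forms $\cB_k$ and $\cL_k$. Then
\[
\Theta(\cB_k)\le\Theta,\qquad\Theta(\cB-\cB_k)\to0\quad\text{as }k\to\infty.
\]
Fix $g\in C_c^\infty$.

\textbf{Step 1. Solving the adjoint system.} By \eqref{eq:subcritical}, the formula $\langle T_k\var,z\rangle=\cB_k(z,\var)$, $z\in W^{m+1,q}$, defines an operator
\[
T_k\colon W^{m-1,q'}\to W^{-m-1,q'},\qquad\|T_k\|\lesssim\Theta .
\]
By Proposition \ref{prop:Mikhlin}, $\Lambda$ is an isomorphism between the same spaces. Choose $\ep_1$ so small that $\|\Lambda^{-1}T_k\|\le1/2$. The Neumann series then provides $\var_k\in W^{m-1,q'}$ with
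\begin{equation}\label{eq:Neumann}
\Lambda\var_k=g+T_k\var_k,\qquad\|\var_k\|_{W^{m-1,q'}}\lesssim\|g\|_{W^{-m-1,q'}} .
\end{equation}

The coefficients of $\cB_k$ are bounded and vanish outside $B_1$, and only the derivatives $\na^j\var_k$ with $j\le m-1$ occur in \eqref{eq:form}. So $T_k\var_k$ is a sum of derivatives of order at most $m$ of functions in $L^{q'}\cap L^2$. Proposition \ref{prop:Mikhlin} gives
\[
\var_k\in W^{m,q'}\cap W^{m,2}.
\]
Since $mq'>N$, the map $\var_k$ is bounded and continuous. By \eqref{eq:Neumann} it solves \eqref{eq:adjoint} for the form $\cL_k$. Proposition \ref{prop:bounded} therefore gives, uniformly in $k$,
\begin{equation}\label{eq:uniform}
\|\var_k\|_{W^{m,2}}+\|\var_k\|_{L^\infty}\lesssim\|g\|_{L^2}.
\end{equation}

\textbf{Step 2. Duality.} By \eqref{eq:critical} and density, we may test the equation for $\var_k$ with $v$:
\[
\int g\cdot v=\cL_k(v,\var_k)=\cL(v,\var_k)+(\cB-\cB_k)(v,\var_k).
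\]
Cutting off and mollifying, we can approximate $\var_k$ by $C_c^\infty$ maps in $W^{m,q'}\cap W^{m,2}$, and hence also uniformly. By \eqref{eq:critical}, the bound \eqref{eq:K} thus holds for $\var=\var_k$. Using \eqref{eq:Neumann} for the first term, and \eqref{eq:critical} and \eqref{eq:uniform} for the second, we find
\[
\Big|\int g\cdot v\Big|\lesssim K\|g\|_{W^{-m-1,q'}}+\Theta(\cB-\cB_k)\,\|v\|_{W^{m,2}}\|g\|_{L^2}.
\]
The last term tends to $0$ as $k\to\infty$. Since $g\in C_c^\infty$ was arbitrary and $W^{m+1,q}$ is the dual of $W^{-m-1,q'}$, the proposition follows.
\end{proof}

\section{Optimal local estimates}\label{sec:local}

\subsection{Localization}

\begin{proposition}\label{prop:local}
Let $\cB$ be supported in $B_1$, with $\Theta\le\ep_1$. If $u\in W^{m,2}(B_1,\R^n)$ satisfies \eqref{eq:weak} with $f\in L^p(B_1)$, then
\[
\|u\|_{W^{m+1,q}(B_{1/2})}\lesssim D:=\|f\|_{L^p(B_1)}+\|u\|_{L^1(B_1)} .
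\]
\end{proposition}

\begin{proof}
\textbf{Step 1. Cutting off.} Let $1/2\le r<R\le1$. Choose $\zeta\in C_c^\infty(B_R)$ with $\zeta=1$ on $B_r$ and $Z:=\|\zeta\|_{C^{m+1}}\lesssim(R-r)^{-m-1}$. Let $\var\in C_c^\infty(\R^N,\R^n)$ with $\|\var\|_{W^{m-1,q'}}\le1$. Testing \eqref{eq:weak} with $\zeta\var$ gives $\cL(\zeta u,\var)=J_1+J_2+J_3$, where
\begin{align*}
J_1&=\int\zeta\,\big(u+(-1)^mf\big)\cdot\var,\\
J_2&=\int\big(\na^m(\zeta u)\cdot\na^m\var-\na^mu\cdot\na^m(\zeta\var)\big),\\
J_3&=\cB(u,\zeta\var)-\cB(\zeta u,\var).
\end{align*}
The embedding $W^{m-1,q'}\subset L^{p'}$ gives $|J_1|\lesssim Z(\|u\|_{L^2(B_R)}+\|f\|_{L^p(B_1)})$.

In $J_2$ and $J_3$, the terms in which no derivative falls on $\zeta$ cancel. In the remaining terms of $J_2$ that contain $\na^m\var$, integrate by parts once. Every term of $J_2$ then has at most $m+1$ derivatives on $\zeta$, at most $m$ on $u$ and at most $m-1$ on $\var$. Since $q'>2$, we obtain $|J_2|\lesssim Z\|u\|_{W^{m,2}(B_R)}$.

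Each remaining term of $J_3$ is at most a constant times
\[
Z\int_{B_R}|a|\,|\na^{\mu}u|\,|\na^{\nu}\var|,\qquad\mu\le i,\quad\nu\le j,\quad\mu+\nu\le i+j-1,
\]
where $a$ is a coefficient with $[a]_{N-i-j,2}\lesssim1$. Put $s=i+j-\nu-\al$. Then $\mu<s<N$, because $\al<1$, and the indices $N-i-j$, $s$, $\nu+\al$ add up to $N$. By Proposition \ref{prop:Lorentz}(1), \eqref{eq:Sobolev} and \eqref{eq:Sobolev-local}, we get $|J_3|\lesssim Z\|u\|_{W^{m,2}(B_R)}$.

Proposition \ref{prop:global} now applies to $v=\zeta u$ and gives
\begin{equation}\label{eq:rR}
\|u\|_{W^{m+1,q}(B_r)}\lesssim(R-r)^{-m-1}\big(\|u\|_{W^{m,2}(B_R)}+\|f\|_{L^p(B_1)}\big).
\end{equation}

\textbf{Step 2. Interpolation.} Let $\lambda$ be as in \eqref{eq:GN}, put $\kappa=(m+1)/(1-\lambda)$, and set
\[
S=\sup_{1/2\le r<3/4}\,(3/4-r)^{\kappa}\,\|u\|_{W^{m+1,q}(B_r)} .
\]
This is finite, by \eqref{eq:rR} with $r=3/4$ and $R=1$. Given $r\in[1/2,3/4)$, let $d=3/4-r$ and $R=r+d/2$. Then \eqref{eq:rR} and \eqref{eq:GN} give
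\[
\|u\|_{W^{m+1,q}(B_r)}\lesssim d^{-m-1}\big((d^{-\kappa}S)^{\lambda}D^{1-\lambda}+D\big).
\]
Since $\kappa=m+1+\kappa\lambda$, it follows that $S\lesssim S^\lambda D^{1-\lambda}+D$. Hence $S\lesssim D$, and taking $r=1/2$ finishes the proof.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:Lp}]
Let $\cB$ be the form given by Lemma \ref{lem:form}. If $\theta<\ep$ with $\ep=\ep(m,n,p)$ small enough, then $\Theta\le\ep_1$, and \eqref{eq:main} follows from Proposition \ref{prop:local}.

For arbitrary $\theta$, fix $R<1$. By Section \ref{sec:scaling} there is $r\in(0,1-R)$ such that Proposition \ref{prop:local} applies, after rescaling, in every ball $B_r(x_0)$ with $x_0\in\overline{B_R}$. Covering $\overline{B_R}$ by finitely many of the balls $B_{r/2}(x_0)$, we obtain
\begin{equation}\label{eq:large}
\|u\|_{W^{m+1,q}(B_R)}\le C\big(\|f\|_{L^p(B_1)}+\|u\|_{L^1(B_1)}\big),
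\end{equation}
where $C$ depends only on $m,n,p,R$ and the coefficients. In particular, $u\in W^{m+1,q}_{\loc}(B_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Holder}]
Since $m+1-N/q=\al\in(0,1)$, we have $W^{m+1,q}_{\loc}\subset C^{0,\al}_{\loc}$, which is the first assertion.

Let $\bar u$ be the mean of $u$ over $B_1$. The map $u-\bar u$ also solves \eqref{eq:system}. For $x\in B_{1/2}$, $0<r<1/4$ and $1\le j\le m$, Proposition \ref{prop:Lorentz}(2) and \eqref{eq:Sobolev} give
\[
\|\na^ju\|_{L^{N/j,2}(B_r(x))}\lesssim r^\al\|\na^ju\|_{L^{N/(j-\al),q}(B_{3/4})}\lesssim r^\al\|u-\bar u\|_{W^{m+1,q}(B_{3/4})}.
\]
Now \eqref{eq:decay} follows from \eqref{eq:large}, applied to $u-\bar u$, and Poincar\'e's inequality $\|u-\bar u\|_{L^1(B_1)}\lesssim\|\na u\|_{L^1(B_1)}$.
\end{proof}

\end{document}
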